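\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \M {\mathcal M}
\newcommand{\Lip}{\mathrm{Lip}}
\numberwithin{equation}{section}

\title[A short proof that the Dini condition is sharp]{A short proof that the Dini condition is sharp in Liv\v{s}ic's theorem and the Ma\~n\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jenkinson and Zhao recently proved that, on an infinite basic set of a $C^1$ diffeomorphism $T$, Liv\v{s}ic's theorem and the Ma\~n\'e lemma hold for a concave modulus of continuity $\omega$ exactly when $\omega$ satisfies the Dini condition. We give a shorter proof. The counterexample for a non-Dini modulus is the integral of $\omega(s)/s$ from $d(x,P)$ to $d(Tx,P)$, where $P$ is any periodic orbit. Its Birkhoff sums telescope, and one estimate gives both its modulus of continuity and the vanishing of its integrals. Hyperbolicity enters the construction only through the existence of $P$.
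\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Liv\v{s}ic's theorem \cite{Liv71,Liv72} solves the cohomological equation over a transitive hyperbolic system, for H\"older functions with vanishing periodic sums. The Ma\~n\'e lemma of ergodic optimization (see \cite{Je}) solves the corresponding inequality. Both extend to moduli of continuity satisfying the Dini condition, and Jenkinson \& Zhao \cite{JZ} have shown that they extend to no other concave modulus. The purpose of this note is to give a simpler proof of their theorem.

We use the notation of \cite{JZ}. Let $T$ be a continuous self-map of a compact metric space $(X,d)$, with set of invariant Borel probability measures $\M_T$. For $f\in C(X)$ write $S_nf:=\sum_{i=0}^{n-1}f\circ T^i$ and $\beta(f):=\max_{\mu\in\M_T}\int f\,d\mu$. We call $f$ a \emph{continuous coboundary} if $f=v\circ T-v$ with $v\in C(X)$. Any function $u:X\to\R$ satisfying
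\begin{equation}\label{eq:subaction}
f+u-u\circ T\le\beta(f)
\end{equation}
is called a \emph{sub-action} for $f$.

By a \emph{concave modulus} we mean a continuous concave non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes at $0$ and only there. Concavity implies that $\omega(s)/s$ is non-increasing. We say that $\omega$ is \emph{Dini} if $\int_0^1\omega(s)/s\,ds<\infty$. The space $\Lip_\omega(X)$ consists of those $f$ for which $|f|_\omega:=\sup_{x\ne y}|f(x)-f(y)|/\omega(d(x,y))<\infty$. Two dynamical regularity conditions are expressed through
\[
V_f(\eta):=\sup\big\{|S_nf(x)-S_nf(y)|:\ n\ge1,\ d(T^ix,T^iy)\le\eta\text{ for }0\le i<n\big\}.
\]
Namely, $f$ satisfies the \emph{Walters condition} if $V_f(\eta)\to0$ as $\eta\to0$, and has the \emph{Bowen property} if $V_f(\eta)<\infty$ for some $\eta>0$.

The sufficiency of the Dini condition goes back to a remark of Liv\v{s}ic \cite[Remark~1]{Liv71}, and Bousch \cite{Bo} proved both Liv\v{s}ic's theorem and the Ma\~n\'e lemma under the Walters condition. Its necessity for the Ma\~n\'e lemma over expanding maps is due to Jenkinson, Zhang \& Zhao \cite{JZZ}. The theorem of \cite{JZ} concerns \emph{basic sets}: non-empty compact invariant sets $\Lambda$ which are hyperbolic, locally maximal and transitive. Transitivity means that any two non-empty relatively open sets $U,V\subseteq\Lambda$ satisfy $T^nU\cap V\ne\emptyset$ for some $n\ge1$. Distances are Riemannian, with a large constant distance between different components of the manifold.

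\begin{thm}[{Jenkinson \& Zhao \cite[Theorem~1.1]{JZ}}]\label{thm:basic}
Suppose that $T$ is a $C^1$ diffeomorphism of a Riemannian manifold $M$, that $\Lambda$ is an infinite basic set, and that $\omega$ is a concave modulus. For the system $T|_\Lambda$, these six statements are equivalent:
\begin{itemize}
\item[(a)] $\omega$ is Dini;
\item[(b)] each $f\in\Lip_\omega(\Lambda)$ with zero integral for all invariant measures is a continuous coboundary;
\item[(c)] each $f\in\Lip_\omega(\Lambda)$ admits a continuous sub-action;
\item[(d)] the Walters condition holds for each $f\in\Lip_\omega(\Lambda)$;
\item[(e)] the Bowen property holds for each $f\in\Lip_\omega(\Lambda)$;
\item[(f)] each $f\in\Lip_\omega(\Lambda)$ admits a bounded sub-action.
\end{itemize}
When $\omega$ is not Dini, some $f\in\Lip_\omega(\Lambda)$ has zero integral for all invariant measures, while all of its sub-actions are unbounded below. When in addition $M$ is compact, there is also such a function in $\Lip_\omega(M)$ for the system $T:M\to M$.
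\end{thm}

\begin{cor}[{\cite[Corollary~1.2]{JZ}}]\label{cor:anosov}
If $\omega$ is a concave modulus which is not Dini, then every Anosov diffeomorphism of a compact manifold $M$ with $\dim M\ge1$, transitive or not, admits a function in $\Lip_\omega(M)$ with zero integral for all invariant measures and with all sub-actions unbounded below.
\end{cor}

The difficulty in Theorem~\ref{thm:basic} is to produce the counterexample when $\omega$ is not Dini. Ours is given by the following formula.

\begin{thm}\label{thm:main}
Let $T$ be a homeomorphism of a compact metric space $X$, such that $T$ and $T^{-1}$ are $L$-Lipschitz, where $L\ge1$. Let $P$ be a periodic orbit, and put $\rho(x):=d(x,P)$. Given a concave modulus $\omega$, define
\begin{equation}\label{eq:f}
f(x):=\int_{\rho(x)}^{\rho(Tx)}\frac{\omega(s)}{s}\,ds\quad\text{for }x\notin P,\qquad f:=0\ \text{ on }P.
\end{equation}
\begin{itemize}
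\item[(i)] We have $|f|_\omega\le L+1+2\log L$, and $\int f\,d\mu=0$ for all $\mu\in\M_T$.
\end{itemize}
If $\omega$ is not Dini, and $\inf_{n\ge1}\rho(T^{-n}z)=0$ for some $z\notin P$, then also:
\begin{itemize}
\item[(ii)] every sub-action for $f$ is unbounded below;
\item[(iii)] $f$ does not have the Bowen property.
\end{itemize}
\end{thm}

Away from $P$, the function $f$ is the coboundary of $\int_1^{\rho(x)}\omega(s)/s\,ds$, which tends to $-\infty$ at $P$ precisely when $\omega$ is not Dini. For example, if $\omega(s)=1/\log(1/s)$ for small $s$, then near $P$ we are taking the coboundary of $-\log\log(1/\rho)$. The singularity cancels because $T$ changes $\rho$ by a bounded factor.

The counterexample in \cite{JZ} is instead a series $\sum_nb_n(\psi\circ T^n-\psi)$, related to constructions of Zinsmeister \cite[\S3]{BJ} and Morris \cite{Mo07}. Its coefficients are built from the slopes of the chords of $\omega$, and $\psi$ separates the past from the future of a heteroclinic orbit, which is found by shadowing. The Bowen property is treated there by a further closing argument. With \eqref{eq:f} none of these steps is needed, and Theorem~\ref{thm:main} is proved directly from the definitions.

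We keep from \cite{JZ} the strategy of finding a uniform limit of continuous coboundaries whose Birkhoff sums are unbounded along a backward orbit. Several other ingredients have precedents. According to the account in \cite{JZ}, the examples of \cite{JZZ} are also built near a periodic point, though the point must be weakly repelling, which excludes saddles. Jiang, Li \& Sun \cite{JLS} use the functions $-\omega(d(\cdot,P))$, with $\omega$ not Dini, in a problem about zero-temperature limits. Continuous coboundaries of discontinuous functions are a classical theme (see e.g.~\cite{Qu}), and Kocsard \cite{Ko} obtains small coboundaries from functions which vary slowly along orbits. Estimating a modulus of continuity by Lipschitz approximation at each scale is a standard device of approximation theory.

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:basic} deduces Theorem~\ref{thm:basic} and Corollary~\ref{cor:anosov}. Section~\ref{sec:remarks}, which is not needed for these results, concerns non-invertible maps and gives a condensed proof of \cite[Theorem~1.3]{JZ}.

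\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

(i) Since $TP=P$ and $T^{\pm1}$ are $L$-Lipschitz, we have $L^{-1}\rho\le\rho\circ T\le L\rho$. For $r>0$, set
\[
v_r(x):=\int_r^{\max\{r,\rho(x)\}}\frac{\omega(s)}{s}\,ds,\qquad f_r:=v_r\circ T-v_r.
\]
The integrand is at most $\omega(r)/r$ and $\rho$ is $1$-Lipschitz, so $f_r$ has Lipschitz constant $(L+1)\,\omega(r)/r$. On $P$, both $f$ and $f_r$ vanish. For $x\notin P$, the difference $f(x)-f_r(x)$ is the part of the integral \eqref{eq:f} where $s<r$, and there $\omega(s)\le\omega(r)$. Hence
\begin{equation}\label{eq:key}
|f(x)-f_r(x)|\le\omega(r)\,\bigg|\int_{\rho(x)}^{\rho(Tx)}\frac{ds}{s}\bigg|\le\omega(r)\log L.
\end{equation}
Given $x\ne y$, the choice $r=d(x,y)$ yields
\[
|f(x)-f(y)|\le|f_r(x)-f_r(y)|+2\,\omega(r)\log L\le(L+1+2\log L)\,\omega(r).
\]
Letting $r\to0$ in \eqref{eq:key} shows that $f$ is a uniform limit of continuous coboundaries, so $\int f\,d\mu=0$ for all $\mu\in\M_T$.

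\medskip
(ii) The Birkhoff sums of $f$ telescope:
\begin{equation}\label{eq:sums}
S_nf(x)=\int_{\rho(x)}^{\rho(T^nx)}\frac{\omega(s)}{s}\,ds\qquad(x\notin P,\ n\ge1).
\end{equation}
Let $u$ be a sub-action. As $\beta(f)=0$, summing \eqref{eq:subaction} along $T^{-n}z,\dots,T^{-1}z$ gives
\[
u(T^{-n}z)\le u(z)-\int_{\rho(T^{-n}z)}^{\rho(z)}\frac{\omega(s)}{s}\,ds.
\]
Since $\rho(T^{-n}z)$ takes arbitrarily small values and $\omega$ is not Dini, $\inf u=-\infty$.

\medskip
(iii) As $V_f$ is non-decreasing, it suffices to show that $V_f(\eta)=\infty$ whenever $0<\eta<\rho(z)$ and distinct points of $P$ are more than $2L\eta$ apart. Take $k\ge1$ such that $x:=T^{-k}z$ has $\rho(x)\le\eta$, and take $p\in P$ nearest to $x$. Because $\rho(T^kx)>\eta$, there is a least $n\ge1$ with $d(T^nx,T^np)>\eta$. This distance is at most $L\eta$, so $T^np$ is the point of $P$ nearest to $T^nx$, and $\rho(T^nx)>\eta$. By \eqref{eq:sums},
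\[
V_f(\eta)\ge S_nf(x)-S_nf(p)\ge\int_{\rho(x)}^{\eta}\frac{\omega(s)}{s}\,ds,
\]
and $\rho(x)$ can be made arbitrarily small. \qed

\section{Basic sets}\label{sec:basic}

On a basic set $\Lambda$, both $T$ and $T^{-1}$ are Lipschitz, being $C^1$ maps restricted to a compact set. We recall three textbook properties (see \cite[\S6.4]{KH}):
\begin{itemize}
\item[(H1)] periodic points are dense in $\Lambda$;
\item[(H2)] there are $C\ge1$ and $q\in(0,1)$ such that, for all sufficiently small $\eta>0$, if $x,y\in\Lambda$ and $d(T^ix,T^iy)\le\eta$ for $0\le i<n$, then $d(T^ix,T^iy)\le C\eta\,q^{\min\{i,\,n-1-i\}}$ for $0\le i<n$;
\item[(H3)] for each $\varepsilon>0$ there is $\eta>0$ such that, whenever $x,y\in\Lambda$ and $d(x,y)\le\eta$, some $w\in\Lambda$ satisfies $d(T^{-i}w,T^{-i}x)\le\varepsilon$ and $d(T^iw,T^iy)\le\varepsilon$ for all $i\ge0$.
\end{itemize}
For homeomorphisms, (H3) is Bousch's weak local product property. Like \cite{JZ}, we use his form of the Ma\~n\'e lemma \cite[Th\'eor\`eme~3]{Bo}: \emph{for a transitive homeomorphism of a compact metric space with the weak local product property, every continuous function satisfying the Walters condition has a continuous sub-action.} This theorem, (H2) and (H3) serve only for the classical direction, in which $\omega$ is Dini.

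\begin{proof}[Proof of Theorem~\ref{thm:basic}]
Suppose that $\omega$ is not Dini. By (H1), $\Lambda$ contains a periodic orbit $P$. For each $k\ge1$, the set
\[
\bigcup_{n\ge1}T^n\{x\in\Lambda:d(x,P)<1/k\}
\]
is open in $\Lambda$, and dense by transitivity. As $\Lambda$ is infinite, the open set $\Lambda\setminus P$ is non-empty, so by Baire's theorem it contains a point $z$ lying in all of these sets. Thus $\inf_{n\ge1}d(T^{-n}z,P)=0$.

Theorem~\ref{thm:main}, applied with $X=\Lambda$, and with $X=M$ if $M$ is compact, now gives the last two assertions of Theorem~\ref{thm:basic}. The function $f\in\Lip_\omega(\Lambda)$ so obtained violates (e) by (iii), and (f) by (ii). It also violates (b), since if $f=v\circ T-v$ with $v$ continuous, then $v$ is a bounded sub-action. So each of (b), (e) and (f) implies (a).

The remaining implications are known. Both (d)$\Rightarrow$(e) and (c)$\Rightarrow$(f) are immediate, and (d)$\Rightarrow$(c) is Bousch's theorem.

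(a)$\Rightarrow$(d): Let $f\in\Lip_\omega(\Lambda)$. For small $\eta$, (H2) and the monotonicity of $\omega$ give
\[
V_f(\eta)\le2|f|_\omega\sum_{j\ge0}\omega(C\eta q^j)\le\frac{2|f|_\omega}{\log(1/q)}\int_0^{C\eta/q}\frac{\omega(s)}{s}\,ds,
\]
which tends to $0$ with $\eta$.

(c)$\Rightarrow$(b): If $f$ has zero integral for all invariant measures, and $u$ is a continuous sub-action, then $u\circ T-u-f$ is continuous, non-negative, and has zero sum over each periodic orbit. By (H1), it vanishes identically.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:anosov}]
The Anosov closing lemma provides a periodic point $p$ (see \cite[Corollary~6.4.19]{KH}); let $P$ be its orbit. As noted in \cite{JZ}, the unstable bundle is non-zero on the component of $M$ containing $p$. Indeed, otherwise some iterate of $T$ would map that component onto itself while decreasing its diameter. So the unstable manifold of $p$ contains a point $z\notin P$. Then $d(T^{-n}z,P)\to0$, and Theorem~\ref{thm:main} applies with $X=M$.
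\end{proof}

\section{Further results and remarks}\label{sec:remarks}

\begin{rem}
Formula \eqref{eq:f} relies on the inequality $\rho\circ T\ge L^{-1}\rho$. This fails for the doubling map of the circle with $P=\{0\}$, at the point $1/2$. The series of Jenkinson \& Zhao does not require invertibility, and their auxiliary theorem \cite[Theorem~1.3]{JZ} covers this map.
\end{rem}

For completeness we prove that theorem too. The construction and the outline of the argument are theirs. The only change is that we split the series at the scale $d(x,y)$, as in Section~\ref{sec:proof}, so that two telescoping sums replace their coefficient lemma \cite[Lemma~2.1]{JZ}.

Let $T$ be an $L$-Lipschitz self-map of a compact metric space $X$, with $L>1$. Suppose that $Tz_k=z_{k+1}$ for $k\in\Z$, and that $A:=\overline{\{z_k:k<0\}}$ and $B:=\overline{\{z_k:k\ge0\}}$ are at distance $\Delta>0$. Put $\psi:=\min\{1,d(\cdot,A)/\Delta\}$, $K:=\max\{1,1/\Delta\}$ and $r_n:=L^{-n}$. Given a concave modulus $\omega$, let $r\mapsto c_n+s_nr$ be the affine function agreeing with $\omega$ at $r_{n+1}$ and $r_n$, and set
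\[
g:=\sum_{n\ge1}b_n(\psi\circ T^n-\psi),\qquad b_n:=r_n(s_n-s_{n-1}),\qquad I_N:=\frac1{\log L}\int_{r_N}^1\frac{\omega(s)}{s}\,ds.
\]

\begin{prop}[{\cite[Theorem~1.3]{JZ}}]
The series defining $g$ converges uniformly, $|g|_\omega\le2K$, and $\int g\,d\mu=0$ for all $\mu\in\M_T$. For $N\ge1$,
\begin{equation}\label{eq:closed}
S_Ng(z_{-N})=\sum_{j=1}^N\omega(r_j)-\frac{\omega(1)-\omega(r_N)}{L-1}\ \in\ \Big[I_N-\frac{L\,\omega(1)}{L-1},\ I_N\Big].
\end{equation}
These statements are equivalent: \textup{(a)} $\omega$ is Dini; \textup{(b)} $g$ is a continuous coboundary; \textup{(c)} some sub-action for $g$ is bounded below; \textup{(d)} $\sup_NS_Ng(z_{-N})<\infty$.
\end{prop}

\begin{proof}
Concavity and monotonicity give $0\le s_0\le s_1\le\cdots$ and $0\le c_n\le\omega(r_n)$. Consecutive chords meet at $r_n$, so $0\le b_n=c_{n-1}-c_n$. Therefore
\[
\sum_{n=1}^mL^nb_n=s_m-s_0,\qquad\sum_{n>m}b_n=c_m\qquad(m\ge0).
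\]
The function $\psi\circ T^n-\psi$ is the coboundary of $S_n\psi$, is $2KL^n$-Lipschitz, and has absolute value at most $1$. So the series converges uniformly, the integrals of $g$ vanish, and $|g|\le c_0\le\omega(1)$. This last bound gives $|g(x)-g(y)|\le2\omega(r)$ when $r:=d(x,y)>1$. If instead $r_{m+1}\le r\le r_m$, then splitting the series at $m$ gives
\[
|g(x)-g(y)|\le2K(s_mr+c_m)\le2K\omega(r).
\]

Since $\psi=0$ on $A$ and $\psi=1$ on $B$, for $j\ge1$ we have
\[
g(z_{-j})=\sum_{n\ge j}b_n=c_{j-1}=\omega(r_j)-\frac{\omega(r_{j-1})-\omega(r_j)}{L-1}.
\]
Summing over $j$, and using $\omega(r_j)\le I_j-I_{j-1}\le\omega(r_{j-1})$, we obtain \eqref{eq:closed}, and hence (a)$\Leftrightarrow$(d). If (d) holds, then $\sum_nnb_n=\sum_jg(z_{-j})<\infty$, so $\sum_nb_nS_n\psi$ converges uniformly to a function whose coboundary is $g$. Thus (d)$\Rightarrow$(b). Finally, (b)$\Rightarrow$(c) is clear, and (c)$\Rightarrow$(d) follows by summing \eqref{eq:subaction} along $z_{-N},\dots,z_{-1}$.
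\end{proof}

\end{document}
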